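\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The Johnson-Lindenstrauss Lemma for Projective Clustering:\\ A Short Proof without Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
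\maketitle

\begin{abstract}
Charikar and Waingarten showed that a Gaussian map into $t$ dimensions preserves the optimal cost of subspace, flat and line approximation up to $1\pm\eps$, with $t$ independent or nearly independent of the number $n$ of points. Their proof goes through a coreset construction for each problem. We give one short proof for all three, using only H\"older's inequality, linear algebra and standard Gaussian estimates. The bounds also improve:
\begin{itemize}
\item For $(k,z)$-subspace and $(k,z)$-flat approximation, $\tilde O(zk^2/\eps^3)$ becomes $O(zk/\eps^3)$.
\item For $(k,z)$-line approximation, $O((k\log\log n+z+\log(1/\eps))/\eps^3)$ becomes $O((k+z)/\eps^3)$.
\end{itemize}
When $z\ge2$, the factor $1/\eps^3$ drops to $1/\eps^2$. The same proof covers clustering with flats of any dimension, and it preserves the cost of every partition of the data.
\end{abstract}

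\tableofcontents

\section{Introduction}

A random linear map into $O(\log n/\eps^2)$ dimensions is likely to preserve all distances among $n$ given points of $\R^d$ up to a factor $1\pm\eps$. This is the Johnson-Lindenstrauss lemma~\cite{JL84}. The map may be drawn from the distribution $\calJ_{d,t}$ of $t\times d$ matrices with independent $\mathcal N(0,1/t)$ entries~\cite{IM98,DG03}.

When the points are the input to an optimization problem, only the objective has to survive, and far fewer dimensions may do. This was first understood for center-based clustering and least-squares low-rank approximation~\cite{BZD10,CEMMP15,BBCGS19,MMR19}. Charikar and Waingarten~\cite{CW22} extended it to fitting a subspace, a flat, or several lines, under any $\ell_z$ cost. The least-squares case takes a few pages of linear algebra, whereas their extension rests on the theory of coresets.
\begin{quote}
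\textbf{Main Question}: Is there a direct proof of dimension reduction for projective clustering, comparable to the one for least squares?
\end{quote}

\subsection{Our Contribution}

Let $x_1,\dots,x_n\in\R^d$ and let $z\ge1$ be real. A \emph{$j$-flat} is an affine subspace of dimension at most $j$. In \emph{$(k,j)$-projective clustering}, a partition of $[n]$ into at most $k$ parts $C_1,C_2,\dots$ has cost
\[
\Big(\sum_{s}\ \min_{j\text{-flat }F}\ \sum_{i\in C_s}\dist(x_i,F)^z\Big)^{1/z},
\]
and the optimal cost is the minimum over partitions. In the \emph{linear} variant, every flat must contain the origin. The main theorem of~\cite{CW22} (their Theorem~1) concerns three special cases:
\begin{itemize}
\item \textbf{$(k,z)$-Subspace Approximation} is the linear variant of $(1,k)$-projective clustering.
\item \textbf{$(k,z)$-Flat Approximation} is $(1,k)$-projective clustering.
\item \textbf{$(k,z)$-Line Approximation} is $(k,1)$-projective clustering.
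\end{itemize}
We write $t\gtrsim a$ to mean $t\ge Ca$ for a sufficiently large absolute constant $C$.

\begin{theorem}[Main Result]\label{thm:main}
Let $x_1,\dots,x_n\in\R^d$, $k\ge1$, $j\ge0$, $z\ge1$ and $\eps\in(0,1)$. Suppose that
\[
t\gtrsim\frac{(j+1)(k+z)}{\eps^2}\quad\text{if } z\ge2,
\qquad\qquad
t\gtrsim\frac{(j+1)k}{\eps^3}\quad\text{if } 1\le z<2 .
\]
With probability at least $0.9$ over $\bPi\sim\calJ_{d,t}$, replacing each $x_i$ by $\bPi x_i$ multiplies the $(k,j)$-projective clustering cost of every partition, and hence the optimal cost, by a factor in $[1-\eps,1+\eps]$. The same holds for the linear variant.
\end{theorem}

Table~\ref{tab} shows that this contains the main theorem of~\cite{CW22} for every $z\ge1$, with the same distribution and success probability.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Problem & Here, $z\ge2$ & Here, $1\le z<2$ & \cite{CW22}\\
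\hline
$(k,z)$-subspace & $O(zk/\eps^2)$ & $O(k/\eps^3)$ & $\tilde O(zk^2/\eps^3)$\\
$(k,z)$-flat & $O(zk/\eps^2)$ & $O(k/\eps^3)$ & $\tilde O(zk^2/\eps^3)$\\
$(k,z)$-line & $O((k+z)/\eps^2)$ & $O(k/\eps^3)$ & $O((k\log\log n+z+\log(1/\eps))/\eps^3)$\\
\hline
\end{tabular}
\caption{Sufficient target dimensions.}\label{tab}
\end{table}

\paragraph{What Is Simpler.} The proof in~\cite{CW22} uses a sensitivity bound for each problem~\cite{VX12}, coreset theorems~\cite{FL11,HV20}, and the existence of near-optimal flats spanned by few points~\cite{SV12}. Lines also require a recursive $\ell_\infty$-coreset. The argument is then run twice, first for a constant factor and then for $1\pm\eps$. We need none of these steps, and we never sample points or enumerate solutions. The two results we cite are the $\chi^2$ tail bound and the bound on the extreme singular values of a Gaussian matrix.

\paragraph{``For-All'' Guarantees.} Charikar and Waingarten preserve the optimal cost only. They ask whether, for lines, $\mathrm{poly}(k\log\log n/\eps)$ dimensions preserve the cost of every partition. Theorem~\ref{thm:main} gives a positive answer with no dependence on $n$. It also covers several flats of dimension $j\ge2$, which they set aside because small coresets do not exist in that case.

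\subsection{Related Work}

\paragraph{Dimension Reduction.} The closest argument to ours is that of Cohen, Elder, Musco, Musco and Persu~\cite{CEMMP15} for $z=2$; see~\cite{MM20} for an exposition. Their result implies the case $z=2$ of Theorem~\ref{thm:main}. We take three ideas from them: describing a solution by a subspace of $\R^n$, splitting the data into a low-rank head and a tail, and bounding the error on the tail by a trace against a projection. Our contribution is to carry this approach to every $z\ge1$.

For general $z$, Kerber and Raghvendra~\cite{KR15} gave bounds for projective clustering that grow with $\log n$. Clarkson and Woodruff~\cite{ClW15} showed that the columns of a small oblivious sketch span a near-optimal low-rank approximation, which is a different guarantee from preserving the cost. For center-based clustering ($j=0$), Makarychev, Makarychev and Razenshteyn~\cite{MMR19} obtained a dimension logarithmic in $k$. A bound of that kind appears in~\cite{CW22} as a warm-up, outside their main theorem. We do not recover it, since our bound is linear in $k$.

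\paragraph{Coresets.} We construct no coresets, but for $z<2$ we borrow a device of Sohler and Woodruff~\cite{SW18}, which extends work of Feldman, Schmidt and Sohler~\cite{FSS13} for $z=2$; see also~\cite{FKW21}. They choose a subspace whose fit barely improves when a few directions are added. They then replace each point by its projection onto that subspace together with its distance to it. Lemmas~\ref{lem:choice} and~\ref{lem:lengths} are versions of this idea, proved here in the form we need.

\subsection{Organization}

Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} records the Gaussian estimates. Section~\ref{sec:patterns} restates the problem and contains the whole probabilistic argument. Sections~\ref{sec:large} and~\ref{sec:small} finish the proof deterministically, for $z\ge2$ and $z<2$ respectively.

\section{Overview of Techniques}\label{sec:overview}

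Stack the points as the rows of a matrix $X$. Fitting flats to the rows amounts to approximating $X$ by a matrix whose \emph{columns} lie in a suitable low-dimensional subspace $L\subset\R^n$. The same $L$ makes sense before and after dimension reduction, so it suffices to preserve the cost of every $L$.

Fix a low-dimensional subspace $V\subset\R^d$ that fits the data about as well as any solution does. Write $x_i=y_i+e_i$, with \emph{head} $y_i\in V$ and \emph{tail} $e_i\perp V$. We pass through a hybrid dataset in which only the tails are mapped:
\[
x_i=y_i+e_i\quad\longrightarrow\quad \tilde x_i=(y_i,\bPi e_i)\quad\longrightarrow\quad \bPi x_i=\bPi y_i+\bPi e_i .
\]
The second step changes costs very little, because $\bPi$ is nearly an isometry on $V$ and a typical $\bPi e_i$ is nearly orthogonal to $\bPi V$. The first step adds to the Gram matrix the error
\[
\Delta_{i\ell}=\langle\bPi e_i,\bPi e_\ell\rangle-\langle e_i,e_\ell\rangle .
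\]
Some entries of $\Delta$ may be large, but we need only two moments of its entries, and neither depends on $L$. Markov's inequality therefore handles all solutions at once.

To turn these moments into a bound on costs, we compare with weighted least squares. For $z\ge2$, the best $\ell_z$ fit is also a least-squares fit under weights given by its own residuals, as in the classical method of iteratively reweighted least squares. A least-squares cost is linear in the Gram matrix, and H\"older's inequality removes the weights. For $z<2$ those weights blow up at small residuals. We instead enlarge $V$ by a factor $O(1/\eps)$, after which only the lengths of the tails matter, and use the fixed weights $\|e_i\|_2^{z-2}$.

\section{Preliminaries}\label{sec:prelim}

Datasets are matrices with $n$ rows, and the rows of $X,A,E,\dots$ are $x_i,a_i,e_i,\dots$. For a linear map $T$, the matrix $T(X)$ has rows $Tx_i$. The matrix $(Y,E)$ has rows $(y_i,e_i)$. We use the norm
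\[
\|X\|_{z,2}=\Big(\sum_i\|x_i\|_2^z\Big)^{1/z}.
\]
For a vector or a matrix, $\|\cdot\|_p$ is the entrywise $\ell_p$ norm, and $\|\cdot\|_F$ is the Frobenius norm. The orthogonal projection onto a subspace $F$ is $\rho_F$. For $u\ge0$ and $0<a\le b$, the number $u^a$ lies between $1$ and $u^b$, so
\begin{equation}\label{eq:powers}
|u^a-1|\le|u^b-1| .
\end{equation}
In particular, if the $b$-th powers of two costs agree up to a factor $1\pm\eta$ for some $b\ge1$, then so do the costs.

\begin{fact}[{\cite[Theorem II.13]{DS01}}]\label{fact:sv}
Let $V\subset\R^d$ be a subspace of dimension $m$, and let $s>0$. With probability at least $1-2e^{-s^2/2}$ over $\bPi\sim\calJ_{d,t}$, every unit vector $v\in V$ satisfies $\big|\|\bPi v\|_2-1\big|\le(\sqrt m+s)/\sqrt t$.
\end{fact}

\begin{fact}[{\cite[Lemma 1]{LM00}}]\label{fact:chi}
For $s>0$, we have $\Pr\big[|\chi_t^2/t-1|\ge2\sqrt{s/t}+2s/t\big]\le2e^{-s}$.
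\end{fact}

The following moment bounds are standard. The polarization step is the usual one from approximate matrix multiplication (see, e.g.,~\cite{KN14}).

\begin{lemma}\label{lem:moments}
\emph{(a)} For $z\ge1$, we have $\Ex\big[(\chi^2_m)^{z/2}\big]\le(m+z)^{z/2}$.

\emph{(b)} For $u,v\in\R^d$, $1\le p\le t$ and $\bPi\sim\calJ_{d,t}$,
\[
\big(\Ex\,|\langle\bPi u,\bPi v\rangle-\langle u,v\rangle|^p\big)^{1/p}\le7\sqrt{p/t}\,\|u\|_2\|v\|_2 .
\]
\end{lemma}

\begin{proof}
(a) For $b=\lceil z/2\rceil$ we have $\Ex[(\chi_m^2)^b]=m(m+2)\cdots(m+2b-2)\le(m+z)^b$. Now apply Jensen's inequality.

(b) Let $S$ be $\ln2$ plus a standard exponential variable, so that $(\Ex S^p)^{1/p}\le2p$. By Fact~\ref{fact:chi}, $|\chi_t^2/t-1|$ is stochastically dominated by $2\sqrt{S/t}+2S/t$. Its $L^p$ norm is therefore at most $2\sqrt{2p/t}+4p/t\le7\sqrt{p/t}$, which proves the case $u=v$. In general, scale $u$ and $v$ to unit length and apply that case to $u+v$ and $u-v$, using $4\langle u,v\rangle=\|u+v\|_2^2-\|u-v\|_2^2$ and $\|u+v\|_2^2+\|u-v\|_2^2=4$.
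\end{proof}

\section{Projective Clustering via Patterns}\label{sec:patterns}

\begin{definition}[Patterns]
A \emph{$(k,r)$-pattern} is a subspace $L=\bigoplus_s L_s$ of $\R^n$, where $C_1,C_2,\dots$ is a partition of $[n]$ into at most $k$ parts and each $L_s\subset\R^{C_s}$ has dimension at most $r$. A matrix \emph{follows} $L$ if all its columns lie in $L$. We define
\[
\cost(X,L)=\min\big\{\|X-A\|_{z,2}: A\text{ follows }L\big\}.
\]
\end{definition}

\begin{theorem}[Johnson-Lindenstrauss for Patterns]\label{thm:patterns}
Let $X\in\R^{n\times d}$, $k,r\ge1$, $z\ge1$ and $\eps\in(0,1)$. Suppose $t\gtrsim r(k+z)/\eps^2$ if $z\ge2$, and $t\gtrsim rk/\eps^3$ if $z<2$. With probability at least $0.9$ over $\bPi\sim\calJ_{d,t}$, every $(k,r)$-pattern $L$ satisfies
\begin{equation}\label{eq:goal}
|\cost(\bPi(X),L)-\cost(X,L)|\le\eps\cdot\cost(X,L).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:patterns}]
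Points $(a_i)_{i\in C}$ lie on a $j$-flat exactly when the matrix with rows $(a_i,1)$ has rank at most $j+1$. Equivalently, the columns of the matrix with rows $a_i$ lie in a subspace of $\R^C$ that has dimension at most $j+1$ and contains the all-ones vector. So the cost of a partition is the minimum of $\cost(X,L)$ over the $(k,j+1)$-patterns on that partition in which every $L_s$ contains the all-ones vector. In the linear variant, the minimum is instead over the patterns on that partition with every $\dim L_s\le j$. Neither family depends on $X$ or on the ambient dimension, so we may take the minimum over $L$ in~\eqref{eq:goal}.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:patterns}. We set
\[
K=kr,\qquad\delta=\eps/16,\qquad \tau=\min_{\dim F\le K}\Big(\sum_i\dist(x_i,F)^z\Big)^{1/z},
\]
where $F$ ranges over linear subspaces of $\R^d$. We use three simple properties of a $(k,r)$-pattern $L$.
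\begin{itemize}
\item[(P1)] The rows of a matrix following $L$ span at most $K$ dimensions. Hence $\tau\le\cost(X,L)$.
\item[(P2)] By the triangle inequality, $|\cost(Z,L)-\cost(Z',L)|\le\|Z-Z'\|_{z,2}$.
\item[(P3)] Let $T$ be a linear map, defined on a subspace containing the rows of $Z$, that preserves lengths up to a factor $1\pm\eta$ with $0\le\eta<1$. Then $|\cost(T(Z),L)-\cost(Z,L)|\le\eta\cost(Z,L)$.
\end{itemize}
To see (P3), extend $T$ by zero on the orthogonal complement of its domain. If $A$ follows $L$, then so does $T(A)$, since its columns are combinations of those of $A$. Thus $\cost(T(Z),L)\le(1+\eta)\cost(Z,L)$. The same argument for $T^{-1}$ gives the lower bound.

\subsection{The Important Events}

Let $V\subset\R^d$ be a subspace of dimension $m$. It will be chosen later, independently of $\bPi$. Put $y_i=\rho_V(x_i)$ and $e_i=x_i-y_i$, and define
\[
\tX=(Y,\bPi(E)),\qquad h_i=\rho_{\bPi V}(\bPi e_i),\qquad \Delta_{i\ell}=\langle\bPi e_i,\bPi e_\ell\rangle-\langle e_i,e_\ell\rangle .
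\]
Since heads are orthogonal to tails, $\tX\tX^\top-XX^\top=\Delta$.

\begin{definition}[The Events]
Let $p=\max\{z,2\}$ and $\gamma=\delta/(\sqrt r\,k^{1/p})$. Let $\mu_i=\|e_i\|_2^{z-p}$ if $e_i\ne0$, and $\mu_i=0$ otherwise. We consider four events over the draw of $\bPi$:
\begin{itemize}
\item $\calE_1$: The map $\bPi$ preserves the length of every vector in $V$ up to a factor $1\pm\delta$.
\item $\calE_2$: $\|H\|_{z,2}\le\delta\|E\|_{z,2}$.
\item $\calE_3$: $\sum_i\mu_i|\Delta_{ii}|^{p/2}\le\delta^{p/2}\|E\|_{z,2}^z$.
\item $\calE_4$: $\sum_{i,\ell}\mu_i\mu_\ell|\Delta_{i\ell}|^p\le\gamma^p\|E\|_{z,2}^{2z}$.
\end{itemize}
\end{definition}

The first two events reduce the theorem to a comparison of $X$ with $\tX$.

\begin{lemma}\label{lem:hybrid}
Suppose $\|E\|_{z,2}\le2\tau$ and that $\calE_1$ and $\calE_2$ hold. Then~\eqref{eq:goal} holds for every $(k,r)$-pattern $L$ with
\begin{equation}\label{eq:hybrid}
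|\cost(\tX,L)-\cost(X,L)|\le8\delta\cost(X,L).
\end{equation}
\end{lemma}

\begin{proof}
The rows of $Z=(Y,\bPi(E)-H)$ lie in $V\times(\bPi V)^\perp$. On this subspace, the map $T(y,u)=\bPi y+u$ preserves lengths up to $1\pm\delta$, by $\calE_1$ and the Pythagorean theorem. Moreover, $T(Z)=\bPi(X)-H$. Apply (P2), (P3) and (P2) along the chain $\tX,\ Z,\ T(Z),\ \bPi(X)$ to get
\[
|\cost(\bPi(X),L)-\cost(\tX,L)|\le2\|H\|_{z,2}+\delta\cost(Z,L)\le3\|H\|_{z,2}+\delta\cost(\tX,L).
\]
Write $c=\cost(X,L)$. Then $\|H\|_{z,2}\le2\delta c$ by $\calE_2$ and (P1), and $\cost(\tX,L)\le2c$ by~\eqref{eq:hybrid}. So the right-hand side is at most $8\delta c$. Adding~\eqref{eq:hybrid} gives a total error of at most $16\delta c=\eps c$.
\end{proof}

\begin{lemma}\label{lem:events}
If $t\gtrsim(m+r(k+z))/\delta^2$, then with probability at least $0.9$ all four events hold.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:sv} with $s=3$, the event $\calE_1$ fails with probability at most $2e^{-9/2}<0.03$.

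The restrictions of $\bPi$ to $V$ and to $V^\perp$ are independent. Given the first, $h_i$ is $\|e_i\|_2/\sqrt t$ times a standard Gaussian vector in the space $\bPi V$, whose dimension is at most $m$. By Lemma~\ref{lem:moments}(a),
\[
\Ex\|h_i\|_2^z\le\Big(\frac{m+z}{t}\Big)^{z/2}\|e_i\|_2^z\le(\delta/50)^z\|e_i\|_2^z .
\]
Next, Bernoulli's inequality gives $pk^{2/p}\le p+2k\le2(k+z)$. The assumption on $t$ therefore ensures $7\sqrt{p/t}\le\gamma/50$, and in particular $p\le t$. By Lemma~\ref{lem:moments}(b), and then by Cauchy-Schwarz and $\gamma\le\delta$,
\[
\Ex|\Delta_{i\ell}|^p\le(\gamma/50)^p\|e_i\|_2^p\|e_\ell\|_2^p
\qquad\text{and}\qquad
\Ex|\Delta_{ii}|^{p/2}\le(\delta/50)^{p/2}\|e_i\|_2^p .
\]
Sum these three bounds over the indices, with the weights that appear in the events, and note that $\mu_i\|e_i\|_2^p=\|e_i\|_2^z$. By Markov's inequality, each of $\calE_2,\calE_3,\calE_4$ fails with probability at most $1/50$. The total failure probability is below $0.1$.
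\end{proof}

It remains to choose a small $V$ with $\|E\|_{z,2}\le2\tau$ for which $\calE_3$ and $\calE_4$ imply~\eqref{eq:hybrid}.

\section{The Case $z\ge2$: Reweighting to Least Squares}\label{sec:large}

For $z\ge2$, the squared cost is a Lipschitz function of the Gram matrix.

\begin{lemma}\label{lem:gram}
Let $z\ge2$, let $X$ and $X'$ be any matrices with $n$ rows, and let $D=X'X'^\top-XX^\top$. Every $(k,r)$-pattern $L$ satisfies
\[
|\cost(X',L)^2-\cost(X,L)^2|\le\|(D_{ii})_i\|_{z/2}+\sqrt r\,k^{1/z}\|D\|_z .
\]
\end{lemma}

\begin{proof}
By symmetry, we may assume $c=\cost(X,L)>\cost(X',L)$. Let $A$ and $A'$ attain the two costs. Define
\[
w_i=\big(\|x_i-a_i\|_2/c\big)^{z-2},\qquad W=\diag(w),\qquad \frac1q=1-\frac2z ,
\]
so that $\|w\|_q=1$. (For $z=2$, this means $w_i=1$ and $q=\infty$.) Let $P$ be the orthogonal projection of $\R^n$ onto $W^{1/2}L$.

Since $A$ minimizes the differentiable function $\sum_i\|x_i-a_i\|_2^z$ among matrices following $L$, the columns of $W(X-A)$ are orthogonal to $L$. So the columns of $W^{1/2}(X-A)$ are orthogonal to $W^{1/2}L$, while those of $W^{1/2}A$ and $W^{1/2}A'$ lie in $W^{1/2}L$. Therefore
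\begin{align*}
\|(I-P)W^{1/2}X\|_F^2&=\sum_iw_i\|x_i-a_i\|_2^2=c^2,\\
\|(I-P)W^{1/2}X'\|_F^2&\le\sum_iw_i\|x_i'-a_i'\|_2^2\le\cost(X',L)^2,
\end{align*}
where the last step is H\"older's inequality with exponents $(q,z/2)$. Subtracting,
\begin{equation}\label{eq:trace}
c^2-\cost(X',L)^2\le-\tr\big((I-P)W^{1/2}DW^{1/2}\big)=-\sum_iw_iD_{ii}+\sum_{i,\ell}P_{i\ell}\sqrt{w_iw_\ell}\,D_{i\ell}.
\end{equation}
The first term on the right is at most $\|(D_{ii})_i\|_{z/2}$, again by H\"older's inequality.

For the second term, let $P^{(s)},D^{(s)},w^{(s)}$ be the restrictions of $P,D,w$ to indices in the part $C_s$. The matrix $P$ is block diagonal. Each block $P^{(s)}$ is an orthogonal projection of rank at most $r$, so $\|P^{(s)}\|_F\le\sqrt r$. The array $(\sqrt{w_iw_\ell})_{i,\ell\in C_s}$ has $\ell_{2q}$ norm $\|w^{(s)}\|_q$. Apply H\"older's inequality within each block with exponents $(2,2q,z)$, and then across the at most $k$ blocks with exponents $(z,q,z)$:
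\[
\sum_{i,\ell}P_{i\ell}\sqrt{w_iw_\ell}\,D_{i\ell}\le\sum_s\sqrt r\cdot\|w^{(s)}\|_q\cdot\|D^{(s)}\|_z\le\sqrt r\,k^{1/z}\cdot\|w\|_q\cdot\|D\|_z .
\]
Since $\|w\|_q=1$, the lemma follows from~\eqref{eq:trace}.
\end{proof}

\begin{corollary}
Theorem~\ref{thm:patterns} holds for $z\ge2$.
\end{corollary}

\begin{proof}
Let $V$ be a subspace attaining $\tau$, so that $m\le K$ and $\|E\|_{z,2}=\tau$. By Lemma~\ref{lem:events}, the four events hold with probability at least $0.9$. Here $p=z$, so $\mu_i=1$ unless $e_i=0$, in which case row and column $i$ of $\Delta$ vanish. Thus $\calE_3$ and $\calE_4$ say that $\|(\Delta_{ii})_i\|_{z/2}\le\delta\tau^2$ and $\sqrt r\,k^{1/z}\|\Delta\|_z\le\delta\tau^2$. By Lemma~\ref{lem:gram} and (P1), every $(k,r)$-pattern $L$ satisfies
\[
|\cost(\tX,L)^2-\cost(X,L)^2|\le2\delta\tau^2\le2\delta\cost(X,L)^2 .
\]
By~\eqref{eq:powers} this gives~\eqref{eq:hybrid}, and Lemma~\ref{lem:hybrid} applies.
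\end{proof}

\section{The Case $1\le z<2$: Only the Lengths of the Tails Matter}\label{sec:small}

Now $p=2$, $\gamma=\delta/\sqrt K$, and $\mu_i=\|e_i\|_2^{z-2}$ whenever $e_i\ne0$. Among all subspaces of $\R^d$, we choose $V$ to minimize
\begin{equation}\label{eq:penalty}
\sum_i\dist(x_i,V)^z+\delta\tau^z\cdot\frac{\dim V}{K}.
\end{equation}
(If $\tau=0$, we take the span of the points, which is a minimizer of dimension at most $K$.)

Let $M=\diag(\mu)$. For a matrix $U$ with rows $u_1,\dots,u_n$, we measure the weighted mass that $K$ directions can capture:
\begin{equation}\label{eq:kappa}
\kappa(U)=\max_{\dim F\le K}\sum_i\mu_i\|\rho_F(u_i)\|_2^2=\max_P\ \tr\big(PM^{1/2}UU^\top M^{1/2}\big).
\end{equation}
Here $P$ ranges over orthogonal projections of $\R^n$ of rank at most $K$. Both maxima equal the sum of the $K$ largest squared singular values of $M^{1/2}U$, and the first is attained by some $F$ inside the row span of $U$.

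\begin{lemma}\label{lem:choice}
We have $m\le2K/\delta$, $\ \|E\|_{z,2}^z\le2\tau^z$, and $\kappa(E)\le2\delta\tau^z$.
\end{lemma}

\begin{proof}
A subspace attaining $\tau$ gives~\eqref{eq:penalty} a value of at most $(1+\delta)\tau^z\le2\tau^z$, which proves the first two bounds. For the third, let $F\subset V^\perp$ attain $\kappa(E)$. The concave function $s\mapsto s^{z/2}$ lies below its tangents, so
\[
\dist(x_i,V\oplus F)^z=\big(\|e_i\|_2^2-\|\rho_F(e_i)\|_2^2\big)^{z/2}\le\|e_i\|_2^z-\tfrac z2\,\mu_i\|\rho_F(e_i)\|_2^2 .
\]
Replacing $V$ by $V\oplus F$ thus lowers the first term of~\eqref{eq:penalty} by at least $\kappa(E)/2$, and raises the second by at most $\delta\tau^z$. Since $V$ is a minimizer, $\kappa(E)/2\le\delta\tau^z$.
\end{proof}

We compare the costs of both $X$ and $\tX$ with a quantity that sees only the lengths of the tails:
\[
\Psi(L)=\min_{A\text{ follows }L}\ \sum_i\big(\|y_i-a_i\|_2^2+\|e_i\|_2^2\big)^{z/2}.
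\]

\begin{lemma}\label{lem:lengths}
Let $U$ be either $E$ or $\bPi(E)$. Every $(k,r)$-pattern $L$ satisfies
\[
\big|\cost((Y,U),L)^z-\Psi(L)\big|\le\sum_i\mu_i\big|\|u_i\|_2^2-\|e_i\|_2^2\big|+\kappa(U).
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\eta$. For a matrix $A$ following $L$ and a subspace $F$ of dimension at most $K$, put
\[
\alpha_i=\|y_i-a_i\|_2^2+\|e_i\|_2^2,\qquad \beta_i=\|y_i-a_i\|_2^2+\dist(u_i,F)^2 .
\]
If $e_i=0$, then $u_i=0$ and $\alpha_i=\beta_i$. Otherwise $\alpha_i\ge\|e_i\|_2^2>0$, and~\eqref{eq:powers} applied to $\beta_i/\alpha_i$ gives
\[
|\beta_i^{z/2}-\alpha_i^{z/2}|\le\alpha_i^{z/2-1}|\beta_i-\alpha_i|\le\mu_i\big|\|u_i\|_2^2-\|\rho_F(u_i)\|_2^2-\|e_i\|_2^2\big| .
\]
Hence $\sum_i\alpha_i^{z/2}$ and $\sum_i\beta_i^{z/2}$ differ by at most $\eta$, for every choice of $A$ and $F$.

First let $A$ attain $\Psi(L)$ and let $F=\{0\}$. Since $(A,0)$ follows $L$,
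\[
\cost((Y,U),L)^z\le\sum_i\beta_i^{z/2}\le\Psi(L)+\eta .
\]
Next let $(A,B)$ attain $\cost((Y,U),L)$, and let $F$ be the row span of $B$, which has dimension at most $K$ by (P1). Since $\|u_i-b_i\|_2\ge\dist(u_i,F)$,
\[
\cost((Y,U),L)^z\ge\sum_i\beta_i^{z/2}\ge\Psi(L)-\eta.\qedhere
\]
\end{proof}

\begin{corollary}
Theorem~\ref{thm:patterns} holds for $1\le z<2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:choice}, $m\le2K/\delta$ and $\|E\|_{z,2}^z\le2\tau^z$, so in particular $\|E\|_{z,2}\le2\tau$. Since $t\gtrsim K/\delta^3$, Lemma~\ref{lem:events} shows that the four events hold with probability at least $0.9$. Then $\calE_3$ and $\calE_4$ give
\[
\sum_i\mu_i|\Delta_{ii}|\le2\delta\tau^z\qquad\text{and}\qquad\sqrt K\,\|M^{1/2}\Delta M^{1/2}\|_F\le2\delta\tau^z .
\]
Each projection $P$ in~\eqref{eq:kappa} has $\|P\|_F\le\sqrt K$, so Cauchy-Schwarz and Lemma~\ref{lem:choice} yield
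\[
\kappa(\bPi(E))\le\kappa(E)+\sqrt K\,\|M^{1/2}\Delta M^{1/2}\|_F\le4\delta\tau^z .
\]
The matrix $(Y,E)$ is the image of $X$ under a linear isometry, so by (P3) it has the same costs as $X$. For every $(k,r)$-pattern $L$, Lemma~\ref{lem:lengths} with $U=E$ and with $U=\bPi(E)$ now gives
\[
|\cost(X,L)^z-\Psi(L)|\le2\delta\tau^z\qquad\text{and}\qquad|\cost(\tX,L)^z-\Psi(L)|\le6\delta\tau^z .
\]
Using (P1), we conclude that $|\cost(\tX,L)^z-\cost(X,L)^z|\le8\delta\cost(X,L)^z$. By~\eqref{eq:powers} this gives~\eqref{eq:hybrid}, and Lemma~\ref{lem:hybrid} applies.
\end{proof}

\end{document}
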